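\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par}
\begin{document}

\begin{center}
{\LARGE \bf Zero-point field induced mass \\ beyond perturbation theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Modanese compared the idea that mass comes entirely from the
electromagnetic zero-point field with one-loop mass renormalization. We
treat this question non-perturbatively, in four-dimensional non-compact
lattice QED with a massless photon and any number of dynamical flavours.
For scalars of zero bare mass we prove that the exact mass is
$(\sqrt{3Z_0}+o(1))\,e/a$ as $e\to0$, where $a$ is the lattice spacing and
$Z_0=0.1549\ldots$ For Wilson spinors of zero bare mass we prove that it is
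at least $(0.3257\ldots-o(1))\,e^2/a$, which is the one-loop value; the
matching upper bound is left open. For both spins the induced mass is
strictly positive at every non-zero charge.
\end{abstract}

A charged particle cannot be separated from the vacuum fluctuations of the
electromagnetic field, so part of its mass must be attributed to them.
Haisch and Rueda suggested that all of its inertia has this origin
\cite{hr}. Modanese \cite{mod} put the proposal in field-theoretical terms:
set the bare mass $m_0$ to zero, keep the cut-off finite, and ask what
physical mass $M$ results. For scalars he obtained
$M^2=m_0^2+e^2\langle A^2\rangle$ by averaging the Lagrangian over a random
field, and a mass of the order of the cut-off from the self-energy. For
spinors the one-loop shift is proportional to $m_0$, so that no mass is
generated. This dependence on spin goes back to Weisskopf \cite{wei}.

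Such conclusions rest on the first term of an expansion. Further terms and
other expansions are available. With Wilson's lattice cut-off \cite{wil},
which breaks chiral symmetry, spinors also receive an additive mass, known
at one loop \cite{one} and at two loops \cite{fp,cpr}. The scalar theory
without bare mass has been studied in a $1/N$ expansion \cite{rsw}. None of
these calculations bounds its remainder. At $m_0=0$ this matters: one
expands around a theory in which every field is massless, and the predicted
mass shows up only at distances which diverge as $e\to0$.

The rigorous results known to us go in other directions. Diamagnetic and
related inequalities \cite{bfs,vw} control the propagator in terms of
$m_0$, and give no mass when $m_0=0$. Convergent expansions apply at strong
coupling \cite{strong}, or in the Higgs phase, where the photon is massive
\cite{higgs}. In non-relativistic QED, Futakuchi \cite{fut} has recently
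proved a lower bound on the effective mass which is exact to first order in
the fine structure constant, but there the bare mass is positive and there
are no pairs. The closest mathematical analogue concerns the Laplacian plus
a small non-negative potential with independent values, whose Green
function decays asymptotically at the rate given by the mean potential
\cite{kmz}. A gauge theory offers no such potential. Moreover, its field has
long-range correlations, and its distribution is altered by matter loops.

What is, then, the exact mass at $m_0=0$? Below we determine it at weak
coupling for scalars, and we show that for Wilson spinors it is
asymptotically no smaller than the one-loop prediction. The coefficients
are those of perturbation theory; what is new is that they govern the full
theory, uniformly in the volume. The lower bounds come from one
observation: inside a cube which is large compared with the lattice spacing
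but small compared with $1/M$, the fluctuations force a definite kinetic
energy on the particle, whatever the field does outside.

\head{Charged particles in a fluctuating field with a finite cut-off.}

We work on the Euclidean lattice $\mathbb Z^4$, with $a=1$. Write
$\int_k=\int_{[-\pi,\pi]^4}d^4k/(2\pi)^4$, $\hat k_\nu=2\sin(k_\nu/2)$,
$\hat k^2=\sum_\nu\hat k_\nu^2$ and
\[
\omega=\sum_\nu\sin^2k_\nu+\tfrac14(\hat k^2)^2
=\hat k^2+\tfrac12\sum_{\nu<\nu'}\hat k_\nu^2\hat k_{\nu'}^2 ,
\qquad \hat k^2\le\omega\le64 .
\]
Two constants will appear, with values tabulated in \cite{cpr}:
\[
Z_0=\int_k\frac1{\hat k^2}=0.154933\ldots,\qquad
Z_F=\int_k\frac1\omega=0.085390\ldots
\]

The field $A_\nu(x)$ lives on the bond $(x,x+\hat\nu)$. In the Feynman gauge
its free distribution $\langle\cdot\rangle_0$ is that of four independent
centred Gaussian fields with covariance $g=(-\Delta)^{-1}$, so that
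$g(0)=Z_0$. Let $T_\nu u(x)=\E^{ieA_\nu(x)}u(x+\hat\nu)$ and
$\nabla_\nu=T_\nu-1$, and let $\partial_\nu$ be the ordinary forward
difference. The scalar and Wilson operators are
\[
H=\sum_\nu\nabla_\nu^*\nabla_\nu,\qquad
D=\sum_\nu\big(1-P_\nu^-T_\nu-P_\nu^+T_\nu^{-1}\big),\qquad
P_\nu^\pm=\tfrac12(1\pm\gamma_\nu),
\]
with Hermitian $\gamma_\nu$. Note that $D+D^*=H$. As in \cite{mod}, the
scalars have no self-coupling.

Matter fields vanish outside a cube $\Lambda$ centred at the origin. Let
$\mathcal O$ be the restriction to $\Lambda$ of $H+m_0^2$ or of $D+m_0$, with
$m_0\ge0$. For $N\ge0$ flavours, expectations are defined by
\[
\langle F\rangle=\frac{\langle F\,\E^{-W}\rangle_0}{\langle\E^{-W}\rangle_0},
\qquad
W=\begin{cases}\phantom{-}N\ln\det\mathcal O&\text{(scalars)},\\
-N\ln\det\mathcal O&\text{(spinors)}.\end{cases}
\]
The case $N=0$ describes a particle in a classical random field, and
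$N\ge1$ is the full quantum theory.

Put $S(x)=\mathcal O^{-1}(x,0)$, with $S(x)=0$ outside $\Lambda$. We use two
definitions of the mass:
\begin{align*}
M&=\sup\Big\{\mu:\ \sup_\Lambda\sum_x\E^{\mu|x_1|}\,|\langle S(x)\rangle|
<\infty\Big\},\\
M_*&=\sup\Big\{\mu:\ \sup_{\Lambda,x}\ \E^{\mu|x|}\,
\langle|S(x)|^2\rangle^{1/2}<\infty\Big\}.
\end{align*}
The first is the decay rate of the propagator in Euclidean time, and
corresponds to the pole mass of perturbation theory. The second is gauge
invariant. Clearly $M_*\le M$. Constants $C,c>0$ depend only on $N$, unless
stated otherwise. Our results are the following.

\medskip\noindent
(A) {\it For scalars, if $e>0$ is small enough (depending on $N$) and
$0\le m_0\le e$,}
\begin{equation}
m_0^2+3Z_0e^2-Ce^{2+1/11}\ \le\ M_*^2\ \le\ M^2\ \le\
m_0^2+3Z_0e^2+Ce^4\ln\frac1e .
\label{A}
\end{equation}
(B) {\it For spinors, if $e>0$ is small enough (depending on $N$) and
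$0\le m_0\le e^2$,}
\begin{equation}
M\ \ge\ M_*\ \ge\ m_0+(Z_0+2Z_F)\,e^2-Ce^{2+1/11}.
\label{B}
\end{equation}
(C) {\it For both spins and every $e>0$, $N\ge0$, there is $c(e,N)>0$ such
that $M_*\ge c(e,N)$ for all $m_0\ge0$.}
\medskip

Two elementary facts will be used throughout. If $u$ has finite support,
then $|u(x)|$ is the scalar product of $\partial g(\cdot-x)$ and
$\partial|u|$. Since $\|\partial g\|^2=Z_0$ and
$\big|\partial_\nu|u|\big|\le|\nabla_\nu u|$,
\begin{equation}
|u(x)|^2\le Z_0\|\nabla u\|^2 .
\label{hardy}
\end{equation}
Next, ${\rm Re}\,(u,\mathcal Ou)\ge\frac12\|\nabla u\|^2$, so $\mathcal O$ is
invertible for every $A$. The spinor determinant is real, because
$\gamma_5D\gamma_5=D^*$, and it is positive by continuity from large $m_0$.
Applying (\ref{hardy}) to the columns of $\mathcal O^{-1}$ gives
$|\mathcal O^{-1}(x,y)|\le2Z_0$. The derivative of $\mathcal O$ with respect
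to a bond variable $A_b$ has two non-zero blocks, of norm $e$. Therefore the
force exerted by matter on the field is bounded, for all $A$, $\Lambda$ and
$m_0\ge0$:
\begin{equation}
|\partial W/\partial A_b|\le Ce .
\label{force}
\end{equation}

\head{Upper bound on the mass of scalar particles.}

We combine a correlation inequality of the type used in \cite{bfs} with
Jensen's inequality, as in Feynman's treatment of the polaron \cite{fey}.
Let $\kappa=(8+m_0^2)^{-1}$. Then $S(x)$ is the sum, over walks in $\Lambda$
joining $0$ and $x$, of $\kappa^{n+1}\E^{ie(A,J)}$, where $n$ is the length
of the walk and $J$ its current. The expansion of $\ln\det\mathcal O$ in
closed walks gives
\[
\E^{-W}=\sum_Kw_K\,\E^{ie(A,K)},\qquad w_K=w_{-K}\ge0 .
\]
These series converge absolutely, because the adjacency matrix of $\Lambda$
has norm less than 8. Gaussian integration yields
\[
\langle\E^{ie(A,J)}\rangle=\E^{-\frac{e^2}2(J,gJ)}\,
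\frac{\sum_Kw_K\E^{-\frac{e^2}2(K,gK)}\cosh\big(e^2(J,gK)\big)}
{\sum_Kw_K\E^{-\frac{e^2}2(K,gK)}}\ \ge\ \E^{-\frac{e^2}2(J,gJ)} .
\]
For $0<\mu\le1$ let ${\bf E}$ refer to the walk with independent steps $\xi$
of probability $\E^{\mu\xi_1}/z$, where $z=6+2\cosh\mu$. By monotone
convergence and Jensen's inequality,
\begin{equation}
\sup_\Lambda\sum_x\E^{\mu x_1}\langle S(x)\rangle\ \ge\
\kappa\sum_n(\kappa z)^n\exp\Big(-\frac{e^2}2\,{\bf E}(J_n,gJ_n)\Big).
\label{jensen}
\end{equation}

Set $\varphi={\bf E}\,\E^{ik\cdot\xi}$ and
$b_\nu={\bf E}\,\xi_\nu\E^{ik\cdot\xi/2}$. Placing each step at the midpoint
of its bond, we find
\[
{\bf E}(J_n,gJ_n)=nZ_0+2\,{\rm Re}\int_k\frac{\sum_\nu b_\nu^2}{\hat k^2}
\sum_{1\le s<t\le n}\varphi^{t-s-1}.
\]
Here $zb_1=2\sinh(\mu+ik_1/2)$ and $zb_\nu=i\hat k_\nu$ for $\nu\ne1$. Hence
$z(1-\varphi)=U$ and $z^2\sum_\nu b_\nu^2=V-U$, with
\begin{align*}
U&=\hat k_1^2\cosh\mu+\hat k_2^2+\hat k_3^2+\hat k_4^2-2i\sinh\mu\,\sin k_1,\\
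V&=2\cosh(2\mu+ik_1)-2\cosh(\mu+ik_1)+2\cosh\mu-2 .
\end{align*}
We have $|U|^2\ge c(|k|^4+\mu^2k_1^2)$, so $1/(\hat k^2|U|)$ is integrable.
The double sum divided by $n$ is bounded by $2/|1-\varphi|$ and tends to
$1/(1-\varphi)$ almost everywhere. By dominated convergence,
\[
\lim_{n\to\infty}\frac{{\bf E}(J_n,gJ_n)}n
=Z_0\Big(1-\frac2z\Big)+\frac2z\int_k\frac{{\rm Re}(V/U)}{\hat k^2}.
\]
Now ${\rm Im}\,V\cdot{\rm Im}\,U\le0$, $|{\rm Re}\,V|\le C\mu^2$ and
$0\le{\rm Re}\,U\le C\hat k^2$. The last integral is thus at most
\[
C\mu^2\int_k\frac1{|k|^4+\mu^2k_1^2}\le C\mu^2\ln\frac2\mu .
\]
(The region $|k|\ge\mu$ gives the logarithm. The region $|k|\le\mu$ gives a
constant, as one sees by rescaling and integrating over $k_1$ first.)
It follows that (\ref{jensen}) diverges when
\[
\ln\frac z8>\frac{m_0^2}8+\frac38Z_0e^2+Ce^2\mu^2\ln\frac2\mu .
\]
Since $\ln(z/8)\ge\mu^2/8-C\mu^4$, this holds for
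$\mu^2=m_0^2+3Z_0e^2+C'e^4\ln(1/e)$ with $C'$ large. This proves the upper
bound in (\ref{A}).

\head{Kinetic energy of a particle in a small cube.}

The lower bounds are proved for both spins together. Bounding the energy in
a box by the flux through it is a device from the theory of random magnetic
fields \cite{nak}; here we need the exact constant. Let
\[
\sigma=3Z_0\quad\text{(scalars)},\qquad
\sigma=2Z_0+4Z_F\quad\text{(spinors)},
\]
\[
\ell=\lfloor e^{-2/11}\rfloor,\qquad \eps=\ell^{-1/2},\qquad
s=\lfloor\ell^{1/2}\rfloor .
\]
Thus $e\ell^5\le\eps\le Ce^{1/11}$. Divide $\mathbb Z^4$ into cubes $B$ of
$\ell^4$ sites. Let $E_B$ be the set of bonds with both ends in $B$, and
$B^\circ$ the set of sites whose eight bonds lie in $E_B$. A subscript on a
norm restricts the sum of squares to that set. Define
\[
q_B(u)=\|\nabla u\|^2_{E_B}+\eps^{-1}\|Du\|^2_{B^\circ\cap\Lambda},
\]
where the second term is present only for spinors. It will cost little
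later, because the propagator solves the Dirac equation. Call $B$ {\it good}
if
\begin{equation}
q_B(u)\ge(\sigma-C_1\eps)\,e^2\|u\|_B^2
\label{good}
\end{equation}
for all $u$ vanishing outside $\Lambda$, and {\it bad} otherwise. This
depends only on the field on $E_B$. We shall prove:

\medskip\noindent
{\it If $C_1$ is large enough and $e$ is small enough, the conditional
probability that $B$ is bad, given any values of $A$ outside $E_B$, is at
most $p=\E^{-c\ell}$.}
\medskip

\noindent
By successive conditioning, $j$ given cubes are then all bad with
probability at most $p^j$. In the steps below $C$ does not depend on $C_1$.

\smallskip\noindent
{\it 1. Choice of gauge.} Suppose that $\|u\|_B^2=\ell^4$, and that
$\tau=\|\nabla u\|_{E_B}$ satisfies $\tau\ell^{1/2}\le1/10$. Gauge $A$ to
zero on a spanning tree of $B$ in which every site is within $4\ell$ steps
of a corner $x_0$. By the Schwarz inequality,
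$|u(x)-u(x_0)|\le2\tau\ell^{1/2}$ in $B$. The mean of $|u|^2$ is 1, so
$u=\eta+w$ with $\eta$ a constant unit vector and
$|w|\le4\tau\ell^{1/2}$. In particular $u$ has no zero in $B$. On a bond
$b=(x,x')$,
\[
|\E^{ieA_b}-1|\,|u(x')|\le|\nabla u(b)|+|u(x')-u(x)|\le5\tau\ell^{1/2}.
\]
In terms of the original field, there are therefore a real function $\theta$
and an integer-valued bond field $n$ such that
\begin{equation}
\alpha=A-\partial\theta-\frac{2\pi}e\,n\qquad\text{satisfies}\qquad
e|\alpha|\le C\tau\ell^{1/2}\quad\text{on }E_B .
\label{alpha}
\end{equation}

\smallskip\noindent
{\it 2. Linearization.} Let $B$ be bad, and let $u$ violate (\ref{good}),
with $\|u\|_B^2=\ell^4$. Then $\tau\le Ce\ell^2$ and step 1 applies. Hence
$B\subset\Lambda$, we may replace $A$ by $\alpha$, and
$|w|,\,e|\alpha|\le Ce\ell^{5/2}$. Put
\[
X_\nu=\partial_\nu w+ie\alpha_\nu\eta,\qquad
\cD X(x)=\sum_\nu\big[P_\nu^+X_\nu(x-\hat\nu)-P_\nu^-X_\nu(x)\big].
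\]
Since $D=\sum_\nu(P_\nu^+T_\nu^{-1}-P_\nu^-)\nabla_\nu$, the differences
$\nabla u-X$ on $E_B$ and $Du-\cD X$ on $B^\circ$ are pointwise at most
$Ce^2\ell^5\le Ce\eps$. By the Schwarz inequality,
\begin{equation}
\|X\|_{E_B}+\|\cD X\|_{B^\circ}\le(1+\eps)^{1/2}q_B(u)^{1/2}+Ce\eps\ell^2 .
\label{lin}
\end{equation}
For scalars the term with $\cD$ is omitted.

\smallskip\noindent
{\it 3. Elimination of the wave function.} In momentum space $\partial_\nu$
becomes $\zeta_\nu=\E^{ik_\nu}-1$, and $\Pi=1-\zeta\zeta^*/\hat k^2$ projects
on transverse fields. The free Wilson operator is
$D_0=\cD\zeta=i\sum_\nu\gamma_\nu\sin k_\nu+\hat k^2/2$, with
$D_0^*D_0=\omega$. Introduce
\[
f_1=1-(1-\hat k^2/16)^s,\qquad f_2=1-(1-\omega/64)^s,\qquad f=f_1f_2\in[0,1],
\]
and define
\[
L_\eta\alpha=\begin{cases}f\,\Pi\alpha\,\eta&\text{(scalars)},\\
f\big[\Pi\alpha\,\eta-\zeta D_0^{-1}\cD(\Pi\alpha\,\eta)\big]
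&\text{(spinors)}.\end{cases}
\]
Extend $w$ and $\alpha$ by zero. We have $\Pi X=ie\,\Pi\alpha\,\eta$. Since
$X-\Pi X$ is a gradient, it equals $\zeta D_0^{-1}\cD(X-\Pi X)$. Thus
\[
ieL_\eta\alpha=f\Pi X\quad\text{(scalars)},\qquad
ieL_\eta\alpha=fX-f\zeta D_0^{-1}\cD X\quad\text{(spinors)}.
\]
The multipliers $f$, $f\Pi$ and $f\zeta D_0^{-1}$ have norm at most 1,
because $\hat k^2\le\omega$. Moreover $f/(\hat k^2\omega)$ is a
trigonometric polynomial, so these multipliers and $L_\eta$ are convolutions
of range at most $3s$ in each coordinate.

Let $B'$ consist of the sites whose distance from the complement of $B$, in
the maximum norm, exceeds $5s$. On $B'$ the convolutions see only $E_B$ and
$B^\circ$. Consequently $e\|L_\eta\alpha\|_{B'}$ is bounded by the left side
of (\ref{lin}). Setting $Q_\eta(\alpha)=\|L_\eta\alpha\|_{B'}^2$, we obtain
\begin{equation}
Q_\eta(\alpha)\le(\sigma-C_1\eps+C\eps)\,\ell^4 .
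\label{small}
\end{equation}
This is a non-negative quadratic form in the real field $\alpha$ on $E_B$.
It is gauge invariant, since $\Pi\zeta=0$.

The operator $L_\eta$ is linear in $\eta$, with $\|L_\eta\|\le C|\eta|$ by
(\ref{hs}) below, and $\|\alpha\|_{E_B}\le C\ell^{9/2}$. Changing $\eta$ by
$\ell^{-3}$ therefore changes $Q_\eta(\alpha)^{1/2}$ by at most
$C\eps\ell^2$. So in (\ref{small}) we may take $\eta$ from a fixed set of at
most $C\ell^{21}$ unit vectors.

\smallskip\noindent
{\it 4. The mean value.} Under $\langle\cdot\rangle_0$, given the field
outside $E_B$, we have $A=h+y$ on $E_B$. Here $h$ is fixed, and $y$ is a
centred Gaussian field whose covariance $\cC$ is the Dirichlet Green
function for each of the four components. In particular
$\cC_{bb}\le Z_0$ and $\|\cC\|\le C\ell^2$.

Write $\cC=\frac1{16}\sum_{j\ge0}R_B^j$, where $R_B$ is the restriction to
$E_B$ of the non-negative operator $R=1+\Delta/16$. On functions supported
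within $3s$ of $B'$, we have $R_B^j=R^j$ for $j<s$. Dropping the other terms,
which are non-negative, shows that on such functions $\cC\ge f_1/\hat k^2$ as
a quadratic form. Thus
\[
\bar Q:=\langle Q_\eta(y)\rangle_0\ge|B'|\int_k\frac{f_1}{\hat k^2}\,
\|L_\eta(k)\|_{HS}^2 ,
\]
where $HS$ denotes the Hilbert--Schmidt norm.

For scalars $\|L_\eta(k)\|_{HS}^2=3f^2$. For spinors the two terms of
$L_\eta$ are orthogonal, and on transverse fields $\cD$ acts as
$\sum_\nu\gamma_\nu t_\nu X_\nu$, with $t_\nu=(1+\E^{-ik_\nu})/2$. The matrix
\[
t_\nu\Pi_{\nu\nu'}\bar t_{\nu'}=\delta_{\nu\nu'}\cos^2(k_\nu/2)
-\sin k_\nu\sin k_{\nu'}/\hat k^2
\]
is real and symmetric, with trace $4-\omega/\hat k^2$. By the
anticommutation relations only this trace contributes, and for every unit
spinor
\begin{equation}
\|L_\eta(k)\|_{HS}^2=f^2\Big[3+\frac{\hat k^2}\omega
\Big(4-\frac\omega{\hat k^2}\Big)\Big]=f^2\Big[2+\frac{4\hat k^2}\omega\Big].
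\label{hs}
\end{equation}
If $f_1$ and $f$ are replaced by 1, the integral equals $\sigma$ in both
cases. As $1-f_1f^2\le5\E^{-s\hat k^2/64}$, the error is at most $C/s$. Also
$|B'|\ge(1-Cs/\ell)\ell^4$. Hence $\bar Q\ge(\sigma-C\eps)\ell^4$, and we fix
$C_1$ so that (\ref{small}) implies
\begin{equation}
Q_\eta(\alpha)\le\bar Q-\eps\ell^4 .
\label{dev}
\end{equation}

\smallskip\noindent
{\it 5. The Gaussian probability.} The event $\|y\|_\infty>1/(4e)$ has
probability at most $8\ell^4\E^{-c/e^2}$. Outside this event,
(\ref{alpha}) shows that on each plaquette of $B$ the curls of $h$ and of
$2\pi n/e$ differ by less than $\pi/e$. So $h$ determines the curl of $n$,
and hence determines $n$ up to a gradient. By gauge invariance,
$Q_\eta(\alpha)=Q_\eta(y+h')$ with $h'$ depending only on $h$.

For $\lambda>0$ the function $\E^{-\lambda Q_\eta}$ is the Fourier transform
of a positive measure, so a shift can only decrease its Gaussian average:
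\[
\langle\E^{-\lambda Q_\eta(y+h')}\rangle_0\le\det(1+2\lambda Q_\eta\cC)^{-1/2}
\le\exp\big[-\lambda\bar Q+\lambda^2\,{\rm tr}(Q_\eta\cC)^2\big].
\]
Here ${\rm tr}(Q_\eta\cC)^2\le C\|\cC\|\,{\rm tr}\,\cC\le C\ell^6$. Markov's
inequality with $\lambda=c\eps\ell^{-2}$ bounds the probability of
(\ref{dev}) by $\E^{-c\eps^2\ell^2}=\E^{-c\ell}$. After summing over the
$C\ell^{21}$ values of $\eta$, the Gaussian probability $p_0$ that $B$ is bad
is still at most $\E^{-c\ell}$, with a smaller $c$, uniformly in $h$.

\smallskip\noindent
{\it 6. Matter loops.} By (\ref{force}),
$|W(h+y)-W(h)|\le Ce\ell^4\|y\|_\infty\le\|y\|_\infty$. Let
$Y=\langle\E^{2\|y\|_\infty}\rangle_0$. Then
$Y\le\sum_b\langle\E^{2|y_b|}\rangle_0\le C\ell^4$. By the Schwarz and Jensen
inequalities, the conditional probability in the interacting theory is at
most
\[
\frac{\langle{\bf 1}_{\rm bad}\,\E^{\|y\|_\infty}\rangle_0}
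{\langle\E^{-\|y\|_\infty}\rangle_0}\le Y\,p_0^{1/2}.
\]
This proves the assertion.

\head{Exponential decay of the propagator.}

We now use exponential weights in the manner of Combes--Thomas and Agmon
\cite{agm}, letting the weight grow only in good cubes. For a large constant
$C_2$, put
\[
\mu^2=m_0^2+(\sigma-C_2\eps)e^2\quad\text{(scalars)},\qquad
\mu=m_0+(\tfrac12\sigma-C_2\eps)e^2\quad\text{(spinors)}.
\]
Then $\mu\le2e$ and $\mu\le2e^2$ respectively, and $\mu\ell\le1$.

Call {\it exceptional} the bad cubes and the cube $B_0$ containing the
origin. Let $B^+\subset\mathbb R^4$ be the set of points within distance
$2\ell$ of $B$; its diameter is at most $6\ell$. Define
\[
\rho_0(x)=\mu\,\min\Big[\sum_{i=1}^j{\rm dist}(B_{i-1}^+,B_i^+)
+{\rm dist}(B_j^+,x)\Big],
\]
the minimum being over $j\ge0$ and distinct bad cubes $B_1,\ldots,B_j$ other
than $B_0$. This function has Lipschitz constant $\mu$. It is constant on
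$B^+$ for each exceptional $B$, since a chain can be extended to $B$ or
stopped there.

Let $\rho$ be the convolution of $\rho_0$ with a fixed smooth probability
density, rescaled to have support in the ball of radius $\ell$. Its gradient
satisfies $|\rho'|\le\mu$, its second derivatives are at most $C\mu/\ell$,
and $|\rho-\rho_0|\le1$. It is constant within distance $\ell$ of each
exceptional cube, and $\rho(0)=0$.

For a unit vector $\eta$ put
\[
v=\E^\rho S\eta,\qquad \cE=\|\nabla v\|^2,\qquad
I=\sum_{B\ \text{not exceptional}}\|v\|_B^2 .
\]
Then $\E^\rho\mathcal O\E^{-\rho}v=\delta_0\eta$ in $\Lambda$. We take the real
part of the scalar product of this equation with $v$.

For scalars, a bond $b=(x,x')$ contributes
\[
|\nabla v(b)|^2-2\big(\cosh\partial\rho(b)-1\big)\,
{\rm Re}\big[\bar v(x)\E^{ieA_b}v(x')\big].
\]
At every site
$\sum_{b\ni x}(\cosh\partial\rho(b)-1)\le\mu^2(1+C/\ell)$, and this sum
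vanishes in exceptional cubes. Hence
\begin{equation}
\cE+m_0^2I\le|v(0)|+(\mu^2+C\eps e^2)\,I .
\label{ag0}
\end{equation}

For spinors let $K=\E^\rho D\E^{-\rho}-D$, that is,
\[
Kv(x)=-\sum_\nu\Big[\big(\E^{\rho(x)-\rho(x+\hat\nu)}-1\big)P_\nu^-T_\nu v(x)
+\big(\E^{\rho(x)-\rho(x-\hat\nu)}-1\big)P_\nu^+T_\nu^{-1}v(x)\Big].
\]
This vanishes if $x$ or one of its neighbours lies in an exceptional cube.
Thus $\|Kv\|\le C\mu I^{1/2}$. At the other sites Taylor's formula gives
\[
|Kv(x)+\gamma\cdot\rho'(x)\,v(x)|\le C\mu\sum_{b\ni x}|\nabla v(b)|
+\frac{C\mu}\ell\sum_{|x'-x|\le1}|v(x')| .
\]
The matrix $\gamma\cdot\rho'$ has norm $|\rho'|\le\mu$, so
\[
|(v,Kv)|\le\mu I+C\mu(I\cE)^{1/2}+C\mu I/\ell
\le(\mu+C\eps e^2)\,I+Ce\,\cE .
\]
It follows that
\begin{equation}
(\tfrac12-Ce)\,\cE+m_0I\le|v(0)|+(\mu+C\eps e^2)\,I .
\label{ag1}
\end{equation}
Furthermore $Dv=-(m_0+K)v$ in $\Lambda\setminus\{0\}$. The terms
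$\eps^{-1}\|Dv\|^2$ in $q_B(v)$, summed over the cubes which are not
exceptional, are therefore at most $C\eps^{-1}e^4I\le C\eps e^2I$.

For both spins, summing (\ref{good}) over those cubes now gives
$\cE\ge(\sigma-C\eps)e^2I$. We insert this in (\ref{ag0}) or (\ref{ag1}) and
take $C_2$ large, which leaves $\eps\,\cE\le|v(0)|$. Using (\ref{hardy})
twice, $\cE\le Z_0/\eps^2$ and $|v(x)|\le Z_0/\eps$. So, in every field
configuration,
\begin{equation}
|S(x)|\le C\eps^{-1}\E^{-\rho_0(x)} .
\label{det}
\end{equation}

It remains to average. Bound $\E^{-2\rho_0(x)}$ by the sum over all chains of
bad cubes. The distances along a chain of $j$ cubes add up to at least
$|x|-6\ell(j+1)$. We use this for a fraction $1-\eps$ of the exponent, and
use the rest to sum over the positions of the cubes, each of which gives a
factor at most $C(\eps\mu\ell)^{-4}$. Thus
\begin{equation}
\langle\E^{-2\rho_0(x)}\rangle\le C\,\E^{-2(1-\eps)\mu|x|}
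\sum_{j\ge0}\big[Cp\,(\eps\mu\ell)^{-4}\big]^j .
\label{chain}
\end{equation}
Since $\mu\ge ce^2$ and $p=\E^{-c\ell}$, the bracket is less than $1/2$ for
small $e$. All estimates are uniform in $\Lambda$, so $M_*\ge(1-\eps)\mu$.
This completes the proofs of (A) and (B).

\head{The case of arbitrary charge.}

Fix $e>0$ and $N$, and let $\ell$ be a large integer to be chosen. Now call
$B$ good if it contains a plaquette with $\cos(eF)\le0$, where $F$ is the
curl of $A$. By (\ref{alpha}) this is impossible if some $u$ with
$\|u\|_B^2=\ell^4$ has $\tau\ell^{1/2}$ below a small absolute constant. So
in a good cube $\|\nabla u\|_{E_B}^2\ge c\ell^{-5}\|u\|_B^2$ for all $u$.

Given all the other bonds, $A_b$ has a Gaussian density of variance $1/8$
multiplied by $\E^{-W}$. As a function of $A_b$, $W$ has period $2\pi/e$, so
by (\ref{force}) its oscillation is at most $C$. A given plaquette
containing $b$ therefore has $\cos(eF)\le0$ with conditional probability at
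least some $r(e,N)>0$. Each cube contains $\ell^2$ plaquettes with no common
bond, so we may take $p=(1-r)^{\ell^2}$.

Construct $\rho$ as before, with $\mu=c'\ell^{-5}$ and $c'$ small. For
either spin the terms produced by the weight are at most
$C\mu I\le\cE/4$. Dropping the mass term gives $\cE/4\le|v(0)|$, and so
$|S(x)|\le C\E^{-\rho_0(x)}$. In (\ref{chain}) take $\eps=1/2$. The bracket
is at most $C\ell^{16}(1-r)^{\ell^2}$, which is less than $1/2$ for large
$\ell$. Then $M_*\ge\mu/2$, which proves (C).

\head{Relation to mass renormalization and numerical estimates.}

The constant $3Z_0$ is the value of $\sum_\nu\langle A_\nu^2\rangle_0$ for
the transverse part of the field. So (A) shows that the semiclassical
formula of \cite{mod}, with the average understood in this way, is
asymptotically exact in the full quantum theory. It also gives a minimum for
the mass. If $m_0^2<0$, the integral over the scalar field diverges in a
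large box. If $m_0\ge e$, the walk expansion bounds $|S|$ by the free
propagator, so that $2\cosh M-2\ge e^2$. Hence every admissible bare mass
gives $M\ge(0.68\ldots-o(1))\,e/a$.

For spinors, $Z_0+2Z_F=0.325714\ldots$ is the one-loop coefficient of
\cite{one,cpr}. By (C), the conclusion of \cite{mod} that a massive spinor
needs $m_0\ne0$ fails with Wilson's cut-off at every charge. There is no
conflict with the logarithmic formula used there, which refers to a cut-off
preserving chiral symmetry. We have not proved a non-perturbative version of
that formula, nor an upper bound matching (\ref{B}). The exponent $1/11$
comes from the method, and we do not expect it to be optimal.

Finally, let us insert $e^2=4\pi/137$ in the leading terms. This is only an
illustration, since we have not computed the constants in the remainders or
the range of $e$ covered by (A) and (B). At $m_0=0$ one finds
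$M\simeq0.21/a$ for a scalar and $M\gtrsim0.030/a$ for a Wilson spinor. With
$1/a$ at the Planck scale, both are within two orders of magnitude of the
Planck mass. Conversely, the mass of the electron could be wholly induced in
this way only if the cut-off were below about 17 MeV.

\end{document}
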